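\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\Q{\mathcal{Q}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}

\title[Fractional conservation laws with continuous nonlinearities]{$L^1$ kinetic theory for fractional conservation laws with continuous nonlinearities, and a sharp uniqueness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 35R11, 35L65; secondary 35A02, 60G51}
\keywords{Kinetic formulation, fractional conservation law, L\'evy operator, continuous flux, fast diffusion, $L^1$ data, nonuniqueness}

\begin{document}

\begin{abstract}
We study $\partial_tu+\nabla\cdot F(u)+g[A(u)]=0$ with $L^1$ initial data and a pure jump L\'evy operator $g$. Alibaud, Andreianov and Ou\'edraogo proved well-posedness of kinetic solutions for self-adjoint $g$ and locally Lipschitz $F$ and $A$. We prove it for every $g$, every continuous nondecreasing $A$, and every continuous $F$ that satisfies a condition at the single value $u=0$. The bound $F(u)-F(0)=O(|u|)$ is always enough. In one space dimension $O(|u|^{1/2})$ is enough, and this exponent is optimal: for each $\beta<1/2$ we construct an equation with $\beta$-H\"older flux that has two bounded integrable solutions with the same compactly supported datum.
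\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the well-posedness in $L^1$ of the Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
\partial_tu+\nabla\cdot F(u)+g[A(u)]=0, & (t,x)\in\R^+\times\R^d,\\
u(0,x)=u_0(x), & x\in\R^d,
\end{cases}
\end{equation}
where
\[
g[\varphi](x):=-\int_{\R^d}\big(\varphi(x+z)-\varphi(x)-z\cdot\nabla\varphi(x)\one_{|z|\le1}\big)\,\mu(dz).
\]
The standing assumptions are
\begin{align}
&F\in C(\R,\R^d),\quad F(0)=0,\label{hF}\\
&A\in C(\R)\text{ is nondecreasing},\quad A(0)=0,\label{hA}\\
&\textstyle\mu\ge0,\quad \mu(\{0\})=0,\quad\int(|z|^2\wedge1)\,\mu(dz)<\infty.\label{hmu}
\end{align}
The values of $F$ and $A$ at $0$ are only a normalization. We allow one-sided jumps, fast diffusions $A(u)=|u|^{m-1}u$ with any $m>0$, strongly degenerate diffusions, and fluxes of unbounded variation.

\subsubsection*{State-of-the-art}
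Bounded entropy solutions of \eqref{cp} were introduced by Alibaud \cite{Ali07} for linear fractional diffusion, and by Cifani and Jakobsen \cite{CiJa11} for nonlinear diffusion and general L\'evy measures. For merely integrable data, Alibaud, Andreianov and Ou\'edraogo \cite{AAO} adapted the kinetic formulation of \cite{LiPeTa94} by means of an explicit nonlocal dissipation measure. They obtained existence, uniqueness and $L^1$ contraction when $\mu$ is even and $F$, $A$ are locally Lipschitz. Their formulation has since been used in regularity theory \cite{GeSa}.

With non-Lipschitz nonlinearities, mass can reach spatial infinity in finite time. For $g=0$, Kruzhkov and Panov \cite{KrPa} found nonunique bounded entropy solutions in two dimensions, with nonintegrable data. Uniqueness holds for H\"older fluxes of order $1-1/d$, and under various other conditions \cite{BeKr96,ABK00}. Andreianov and Maliki \cite{AnMa10} obtained the same exponent for $g=-\Delta$ and continuous $A$; see also \cite{Pan} on extremal solutions. In particular, these local equations need no condition beyond continuity when $d=1$.

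Two nonlocal results are close to ours. Andreianov and Brassart \cite{AnBr20} treat the fractional Laplacian and a wide class of non-Lipschitz nonlinearities. Del Teso, Endal and Jakobsen \cite{DEJ17} treat all even $\mu$ and all continuous $A$ when $F=0$. Both uniqueness theorems are for bounded solutions.

\subsubsection*{Main contribution}
We remove the symmetry of $\mu$ and both local Lipschitz conditions from the well-posedness theorem of \cite{AAO}. Existence holds under \eqref{hF}--\eqref{hmu} alone (Theorem \ref{thm:ex}). Uniqueness and contraction hold under one more assumption, which only concerns the size of $F$ near $u=0$ (Theorem \ref{thm:wp}).

One would like to drop this last assumption too, at least when $d=1$. We show that this is impossible and we find the threshold. In one dimension, the bound $F(u)=O(|u|^\beta)$ at the origin guarantees uniqueness for all $A$ and $\mu$ if and only if $\beta\ge1/2$ (Theorems \ref{thm:wp} and \ref{thm:non}). In higher dimensions our exponents are sufficient, but we prove optimality only in the case described in Remark \ref{rem:sharp}.

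\subsubsection*{Origin of the exponent $1/2$}
To handle an arbitrary $A$, we use cutoff functions that are almost superharmonic for $g$. Superharmonic test functions come from \cite{AnMa10,AnBr20}, where they are explicit powers. We build them from the resolvent with a vanishing parameter, a tool of \cite{BrCr79,DEJ17}. For general $\mu$ they can oscillate, so their gradients need not be bounded in $L^1$ even if $d=1$. At well chosen scales, however, they are bounded in $L^2$. This is enough when $F(u)\in L^2$.

\subsubsection*{Outline of the paper}
Section \ref{sec:res} contains the definition and the results, and Section \ref{sec:pre} some lemmas. Uniqueness, existence and the counterexample occupy Sections \ref{sec:uniq}, \ref{sec:ex} and \ref{sec:non}. Two random walk estimates are proved in the appendix.

\subsubsection*{Notation}
We write $T_a^bu:=(u\vee a)\wedge b$, $\|\cdot\|_p$ for $L^p$ norms, $\|q\|$ for the mass of a measure, and $B_M$ for the ball $\{|x|\le M\}$. The adjoint $g^*$ is associated with the reflection of $\mu$. It is bounded from $W^{2,1}$ to $L^1$, so $g[w]$ is a distribution for every $w\in L^\infty$. The semigroups $P_s:=e^{-sg}$ and $P_s^*:=e^{-sg^*}$ are convolutions with probability measures \cite{Sat99}.

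\section{Kinetic solutions: Definition and main results}\label{sec:res}

The nonlocal dissipation of \cite{AAO} is
\[
n(t,x,k):=\int_{\R^d}|A(u(t,x+z))-A(k)|\,\one_{\mathrm{conv}\{u(t,x),u(t,x+z)\}}(k)\,\mu(dz),
\]
where $\mathrm{conv}\{a,b\}$ is the open interval with endpoints $a$ and $b$. The kinetic equation of that paper contains $F'$ and $A'$. We integrate it between two values of the kinetic variable, which gives equations for truncations as in \cite{BCW00}.

\begin{defi}[Kinetic solutions]\label{def}
Let $u_0\in L^1(\R^d)$. We call $u\in L^\infty(\R^+;L^1(\R^d))$ a kinetic solution of \eqref{cp} if there are finite nonnegative measures $q_k$, $k\in\R$, on $[0,\infty)\times\R^d$ with the following properties.
\begin{enumerate}[(i)]
\item For all $a<b$ and $\varphi\in\D(\R^{d+1})$,
\begin{multline}\label{kin}
\int_0^\infty\!\!\int\Big(T_a^bu\,\partial_t\varphi+F(T_a^bu)\cdot\nabla\varphi-A(T_a^bu)\,g^*[\varphi]\Big)dx\,dt\\
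+\int T_a^bu_0\,\varphi(0,\cdot)\,dx=\langle q_a-q_b,\varphi\rangle .
\end{multline}
\item $q_k\ge n(\cdot,\cdot,k)$ for almost every $k$.
\item $\|q_k\|\to0$ as $|k|\to\infty$.
\end{enumerate}
\end{defi}

\begin{remark}
Under the assumptions of \cite{AAO}, a kinetic solution in their sense, with measure $m+n$, satisfies Definition \ref{def}. Indeed, for fixed $\varphi(t,x)$, their equation shows that the marginal of $\varphi\,(m+n)$ in the kinetic variable has a locally Lipschitz density. Its value at $k$ is a positive linear functional of $\varphi$, and this defines $q_k$. Properties (i) and (ii) follow. Their bound $\|q_k\|\le\nu(k)$ for a.e.\ $k$, with $\nu$ bounded and vanishing at infinity, gives finiteness and (iii) by lower semicontinuity. By Theorem \ref{thm:wp}, the two notions therefore coincide in their setting.
\end{remark}

\begin{theo}[Existence]\label{thm:ex}
Assume \eqref{hF}--\eqref{hmu}. For each $u_0\in L^1(\R^d)$ there is a kinetic solution $u\in C([0,\infty);L^1_{\rm loc}(\R^d))$ with $u(0)=u_0$ and $\|u(t)\|_1\le\|u_0\|_1$.
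\end{theo}

Let $Y$ be the linear span of the support of $\mu$ and let $d':=\dim Y$. Let $F_\parallel$ and $F_\perp$ be the projections of $F$ on $Y$ and $Y^\perp$. The condition at the origin is
\begin{equation}\label{h0}
|F_\perp(\xi)|\le C|\xi|\quad\text{and}\quad|F_\parallel(\xi)|\le C|\xi|^{1-1/p}\qquad\text{for }|\xi|\le1,
\end{equation}
where $p$ is any one of the following values that applies:
\begin{equation}\label{p}
p=2\ \text{ if }d'\le1,\qquad p=d'+2\ \text{ if }d'\ge2,\qquad p=d\ \text{ if }g=(-\Delta)^{\sigma/2},\ 0<\sigma<2.
\end{equation}
Thus \eqref{h0} holds for every $\mu$ if $F(\xi)=O(|\xi|)$, or if $d=1$, $\mu\ne0$ and $F(\xi)=O(|\xi|^{1/2})$.

\begin{theo}[Well-posedness in $L^1$]\label{thm:wp}
Assume \eqref{hF}--\eqref{hmu}. Assume also \eqref{h0}, unless $d=1$ and $\mu=0$. Then for each $u_0\in L^1(\R^d)$ the kinetic solution $u$ and the measures $q_k$ are unique, and $u\in C([0,\infty);L^1(\R^d))$. The solutions with data $u_0$ and $\tilde u_0$ satisfy
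\begin{equation}\label{contr}
\|(u(t)-\tilde u(t))^+\|_1\le\|(u_0-\tilde u_0)^+\|_1\qquad\text{for all }t\ge0 .
\end{equation}
\end{theo}

\begin{theo}[Nonuniqueness below $1/2$]\label{thm:non}
Let $d=1$ and $0<\beta<1/2$. There are a finite even measure $\mu$, functions $F\in C^{0,\beta}(\R)$ and $A$ satisfying \eqref{hF}--\eqref{hA}, and a bounded compactly supported $u_0\ge0$, such that \eqref{cp} has two distinct bounded kinetic solutions. Both $F$ and $A$ are locally Lipschitz on $\R\setminus\{0\}$.
\end{theo}

\begin{remark}\label{rem:sharp}
Multiplying these solutions by the indicator function of a cube in the other variables gives an example in $\R^d$ with $d'=1$ and $F_\perp=0$. So uniqueness fails under \eqref{hF}--\eqref{hmu} alone in every dimension, and the exponent for $F_\parallel$ is optimal whenever $d'=1$. We do not know the optimal conditions on $F_\perp$, or on $F_\parallel$ when $d'\ge2$.
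\end{remark}

\section{Preliminary lemmas}\label{sec:pre}

\subsection{Main properties of truncated solutions}
In this subsection $u$ is a kinetic solution, $a<b$, $U:=T_a^bu$ and $U_0:=T_a^bu_0$. For $0<r<1$ we cut the operator as in \cite{Ali07,CiJa11}:
\begin{gather*}
g=g_r+b_r\cdot\nabla-J_r,\\
J_r[w](x):=\int_{|z|>r}(w(x+z)-w(x))\,\mu(dz),\qquad b_r:=\int_{r<|z|\le1}z\,\mu(dz).
\end{gather*}
Here $g_r$ is associated with $\one_{|z|\le r}\mu$. We put $F_r:=F+b_rA$.

\begin{lem}\label{lem:cut}
For every $k\in[a,b]$ we have, in $\D'((0,\infty)\times\R^d)$,
\[
\partial_t(U\vee k)+\nabla\cdot F_r(U\vee k)+g_r[A(U\vee k)]\le q_b+\one_{U>k}\,J_r[A(U)].
\]
The same holds with $\one_{U\ge k}$ in place of $\one_{U>k}$.
\end{lem}

\begin{proof}
Let $n_k^\pm:=\int(A(u(t,x+z))-A(k))^\pm\mu(dz)$. By \eqref{kin}, $k\mapsto\langle q_k,\varphi\rangle$ is continuous. Approach $k$ from each side by levels at which (ii) holds. Fatou's lemma gives
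\[
q_k\ge\one_{u\le k}n_k^++\one_{u>k}n_k^-\qquad\text{and}\qquad q_k\ge\one_{u<k}n_k^++\one_{u\ge k}n_k^- .
\]
Since $U\vee k=T_k^bu$, the left-hand side in the lemma equals $q_b-q_k+J_r[A(U\vee k)]$. The function $J_r[A(U\vee k)]-\one_{U>k}J_r[A(U)]$ equals
\[
\int_{|z|>r}(A(U(t,x+z))-A(k))^\pm\,\mu(dz),
\]
with the sign $+$ on $\{U\le k\}$ and $-$ on $\{U>k\}$. This is at most the first lower bound for $q_k$; note that it vanishes if $k=b$. The variant follows in the same way from the second lower bound.
\end{proof}

\begin{lem}\label{lem:trace}
If $\phi\in\D(\R^d)$ and $0\le\phi\le1$, then, in the sense of essential limits,
\[
\limsup_{t\downarrow0}\int(U(t)-U_0)^+\phi\le\|q_b\|,\qquad
\limsup_{t\downarrow0}\int(U_0-U(t))^+\phi\le\|q_a\| .
\]
\end{lem}

\begin{proof}
Given $\eps>0$, use a fine partition of unity to write $\phi$ as a finite sum of nonnegative $\phi_i\in\D$, and choose $k_i\in[a,b]$ with $\sum_i\int|U_0-k_i|\phi_i\le\eps$. By \eqref{kin} for the levels $k_i$ and $b$,
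\[
\limsup_{t\downarrow0}\int(U(t)-k_i)^+\phi_i\le\int(U_0-k_i)^+\phi_i+\int\phi_i\,dq_b .
\]
Summing over $i$ bounds the first limit by $2\eps+\|q_b\|$. The second is symmetric.
\end{proof}

\subsection{Cutoff functions adapted to the operator $g$}
We regard $g$ as an operator on $Y=\R^{d'}$, with $d'\ge1$.

\begin{lem}\label{lem:phi}
Let $p$ be as in \eqref{p}. There is a constant $C$ such that, for arbitrarily large $M$ and all sufficiently small $\lambda>0$, some $\phi\in C_b^\infty\cap W^{2,1}(Y)$ satisfies
\begin{gather*}
0\le\phi\le1,\qquad\phi=1\text{ on }B_M,\qquad\|\nabla\phi\|_p+\|\nabla\phi\|_\infty\le C,\\
-g^*[\phi]\le\lambda\phi,\qquad\lambda\|\phi\|_1\le\Gamma_M,
\end{gather*}
with $\Gamma_M$ independent of $\lambda$.
\end{lem}

\begin{proof}
Take $0\le\chi\in\D(Y)$ equal to $1$ on $B_3$, and set $\chi_M:=\chi(\cdot/M)$ and
\[
f:=\lambda\chi_M+|g^*[\chi_M]|,\qquad\vartheta:=\int_0^\infty e^{-\lambda s}P_s^*f\,ds .
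\]
Since $f\ge(\lambda+g^*)\chi_M$, we have $\vartheta\ge\chi_M$. For small $\lambda$,
\[
\lambda\|\vartheta\|_1=\|f\|_1\le\Gamma_M:=1+\|g^*[\chi_M]\|_1 .
\]
The inequality $e^{-\lambda s}P_s^*w\le w$ holds for $w=\vartheta$ and $w=1$. It is preserved by minima and by convolution with probability measures. Let $\phi_0:=(\vartheta\wedge1)*\varrho$, where $\varrho$ is a standard mollifier supported in $B_1$. Differentiating at $s=0$ gives $(\lambda+g^*)\phi_0\ge0$. Hence
\begin{equation}\label{energy}
\frac12\int\|\phi_0(\cdot+z)-\phi_0\|_2^2\,\mu(dz)=\int\phi_0\,g^*[\phi_0]\le\int(\lambda+g^*)\phi_0=\lambda\|\phi_0\|_1\le\Gamma_M .
\end{equation}
If $\varpi$ is a probability measure on $B_M$, then $\phi:=\phi_0*\varpi$ has all the required properties except possibly the $L^p$ bound. To choose $\varpi$, let $\varpi_z$ be the uniform probability on the segment $[0,z]$, so that $z\cdot\nabla(\phi_0*\varpi_z)=\phi_0-\phi_0(\cdot-z)$.

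\emph{Case $d'=1$.} Put $D(M):=\int_{|z|\le M}z^2\mu(dz)$ and $E(M):=\mu(|z|>M)$. We claim that $ME(M)\le D(M)$ for arbitrarily large $M$. Otherwise, for all large $M$,
\[
ME(M)>D(M)\ge\tfrac14M^2\big(E(M/2)-E(M)\big).
\]
Then $E(M)>E(M/2)/(1+4/M)$. Since $\prod_i(1+4\cdot2^{-i})$ converges, this contradicts $E(2^i)\to0$. For large $M$ as in the claim, Taylor's formula gives
\[
\Gamma_M\le1+C\big(D(M)+ME(M)\big)\le CD(M).
\]
Take $\varpi:=D(M)^{-1}\int_{|z|\le M}z^2\varpi_z\,\mu(dz)$. Then
\[
\phi'=\frac1{D(M)}\int_{|z|\le M}z\,\big(\phi_0-\phi_0(\cdot-z)\big)\,\mu(dz).
\]
By the Cauchy--Schwarz inequality and \eqref{energy}, $\|\phi'\|_2^2\le2\Gamma_M/D(M)\le C$.

\emph{Case $d'\ge2$.} Here $\Gamma_M\le CM^{d'}$. Fix small balls around $d'$ linearly independent points of the support of $\mu$. By \eqref{energy}, the $i$th ball contains a point $z_i$ with $\|\phi_0(\cdot+z_i)-\phi_0\|_2^2\le CM^{d'}$. Let $\varpi$ be the convolution of all the $\varpi_{z_i}$ and of a mollifier of radius $M/2$. Then $\|\nabla\phi\|_2^2\le CM^{d'}$ and $\|\nabla\phi\|_\infty\le C/M$. Thus $\|\nabla\phi\|_{d'+2}\le C$.

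\emph{Case $g=(-\Delta)^{\sigma/2}$.} The operator is homogeneous and $\|\nabla\phi\|_d$ is invariant under dilations. So it suffices to bound this norm uniformly in $\lambda$ for one value of $M$. For $d\ge2$ we use the $L^2$ and $L^\infty$ bounds just proved. For $d=1$ we replace $f$ by its majorant $C(1+|x|)^{-1-\sigma}$ and take $\phi=\phi_0$. All the functions convolved are then even and nonincreasing in $|x|$. So is $\phi$, and $\|\phi'\|_1=2$.
\end{proof}

\section{Uniqueness and $L^1$ contraction}\label{sec:uniq}

\begin{theo}\label{thm:uniq}
Under the assumptions of Theorem \ref{thm:wp}, any two kinetic solutions satisfy \eqref{contr} for almost every $t$.
\end{theo}

\subsection{A formal proof}
One expects that $\partial_tw+\nabla\cdot\Psi+g[Z]\le0$, where
\begin{equation}\label{wZ}
w=(u-\tilde u)^+,\quad\Psi=\one_{u>\tilde u}\big(F(u)-F(\tilde u)\big),\quad Z=(A(u)-A(\tilde u))^+ .
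\end{equation}
We test this with the function $\phi$ of Lemma \ref{lem:phi}. Since $Z\ge0$, the diffusion contributes at most $\int\lambda\phi Z$. As $\lambda\downarrow0$, the measure $\lambda\phi\,dx$ keeps a bounded mass and spreads out, so this term vanishes whatever the modulus of continuity of $A$. The convection term vanishes as $M\to\infty$ by H\"older's inequality.

\subsection{Accurate proof}
\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Fix $R>0$, let $U:=T_{-R}^Ru$ and $\tilde U:=T_{-R}^R\tilde u$, and define $w,\Psi,Z$ by \eqref{wZ} with $U,\tilde U$ in place of $u,\tilde u$.

\emph{Step 1: the local inequality.} We double the variables as in \cite{Ali07,CiJa11}. Write $y=(t,x)$, $y'=(t',x')$ and $V(y,y'):=U(y)\vee\tilde U(y')$. Take $\Phi:=\varphi(y)\varrho_\eps(y-y')$, with $0\le\varphi\in\D((0,\infty)\times\R^d)$ and a mollifier $\varrho_\eps$. Apply Lemma \ref{lem:cut} to $U$ with $k=\tilde U(y')$, and its variant to $\tilde U$ with $k=U(y)$. Test both with $\Phi$, integrate in the remaining variable, and add.

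The two indicator functions on the right are complementary. Since $A$ is nondecreasing, the sum of the two terms containing $J_r$ is at most
\begin{multline*}
\iint\Phi\int_{|z|>r}\big(A(V(y+z,y'+z))-A(V(y,y'))\big)\,\mu(dz)\,dy\,dy'\\
=\iint A(V)\,J_r^*[\varphi](y)\,\varrho_\eps(y-y')\,dy\,dy',
\end{multline*}
where $z$ shifts the space variables. In the sum of the first order terms, the derivatives of $\varrho_\eps$ cancel. Let $r\downarrow0$ with $\eps$ fixed. The terms containing $g_r$ tend to zero, and $-b_r\cdot\nabla\varphi-J_r^*[\varphi]\to g^*[\varphi]$ in $L^1$. Then let $\eps\downarrow0$. As $U,\tilde U$ are bounded and $F,A$ are continuous, we obtain
\[
\partial_t(U\vee\tilde U)+\nabla\cdot F(U\vee\tilde U)+g[A(U\vee\tilde U)]\le q_R+\tilde q_R .
\]
Subtracting the equation for $\tilde U$ gives $\partial_tw+\nabla\cdot\Psi+g[Z]\le q_R+\tilde q_{-R}$.

Let $T$ be a Lebesgue point of $u$ and $\tilde u$ as $L^1$-valued maps. By Lemma \ref{lem:trace},
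\begin{multline}\label{kato}
\int w(T)\psi\le\|(u_0-\tilde u_0)^+\|_1+2\|q_R\|+2\|\tilde q_{-R}\|\\
+\int_0^T\!\!\int\big(\Psi\cdot\nabla\psi-Z\,g^*[\psi]\big)
\end{multline}
for all $\psi\in\D(\R^d)$ with $0\le\psi\le1$. By approximation, this extends to smooth $\psi\in W^{2,1}$ with $0\le\psi\le1$.

\emph{Step 2: removal of the cutoff.} The functions $Z$ and $\Psi$ are bounded. Since $F,A$ are continuous at $0$ and $u,\tilde u$ are integrable, the sets $\{Z>\tau\}$ and $\{|\Psi|>\tau\}$ have finite measure in $(0,T)\times\R^d$ for each $\tau>0$.

Write $x=(x_\parallel,x_\perp)\in Y\times Y^\perp$ and take $\psi:=\phi(x_\parallel)\zeta(x_\perp/M')$. Here $\phi$ comes from Lemma \ref{lem:phi}, and $\zeta\in\D(Y^\perp)$ satisfies $0\le\zeta\le1=\zeta(0)$. A factor is omitted if its space is trivial. First,
\[
-\int_0^T\!\!\int Z\,g^*[\psi]\le\lambda\int_0^T\!\!\int Z\psi\le C_{M'}\Gamma_M\,\tau+\lambda\|Z\|_\infty\,|\{Z>\tau\}| .
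\]
So the upper limit of this term as $\lambda\downarrow0$ is nonpositive.

Next, if $p>1$, then \eqref{h0} gives $\Psi_\parallel\in L^{p/(p-1)}((0,T)\times\R^d)$. Thus
\[
\Big|\int_0^T\!\!\int\Psi_\parallel\cdot\nabla\psi\Big|\le C_{M'}\big\|\Psi_\parallel\one_{|x_\parallel|\ge M}\big\|_{p/(p-1)},
\]
which tends to $0$ as $M\to\infty$, uniformly in $\lambda$. If $p=1$, we reach the same conclusion by splitting the integral according to whether $|\Psi|\le\tau$ or not. That argument also covers the case $d=1$, $\mu=0$, with an ordinary cutoff.

Finally $\Psi_\perp\in L^1$ by \eqref{h0}, so its contribution is $O(1/M')$. We conclude by letting $\lambda\downarrow0$, $M\to\infty$, $M'\to\infty$ and $R\to\infty$ in \eqref{kato}, in this order.
\end{proof}

\section{Existence of kinetic solutions}\label{sec:ex}

We use a monotone semidiscrete scheme, with compactness arguments as in \cite{CrMa80}. It will serve again in Section \ref{sec:non}.

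Let $F^j$, $A^j$ be globally Lipschitz, satisfy \eqref{hF}--\eqref{hA}, and converge locally uniformly to $F$, $A$. Let $r_j\downarrow0$. Let $B_i^\pm(\xi)$ be the integrals from $0$ to $\xi$ of the positive and negative parts of the derivative of the $i$th component of $F^j+b_{r_j}A^j$. Define
\[
\Q[v](x):=\frac1h\sum_{i,\pm}\Big(B_i^\pm(v(x))-B_i^\pm(v(x\mp he_i))\Big)-J_{r_j}[A^j(v)](x),
\]
with $h=h_j\to0$ so fast that $h_j\,\mathrm{Lip}(B_i^\pm)\to0$. If $\mu$ is finite and even, we may take $r_j=0$ and $b_{r_j}=0$. The map $\Q$ is Lipschitz on $L^1$, so
\begin{equation}\label{ode}
\partial_tu^j+\Q[u^j]=0,\qquad u^j(0)=u_0
\end{equation}
has a unique solution in $C^1([0,\infty);L^1)$. We have $\int\Q[v]=0$ for $v\in L^1$. Since $B_i^\pm$ and $A^j$ are nondecreasing,
\[
\one_{v>\tilde v}\big(\Q[v]-\Q[\tilde v]\big)\ge\Q[v\vee\tilde v]-\Q[\tilde v].
\]
Consequently
\begin{equation}\label{comp}
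\partial_tv+\Q[v]\le\partial_t\tilde v+\Q[\tilde v]\quad\Longrightarrow\quad\|(v-\tilde v)^+(t)\|_1\text{ is nonincreasing}.
\end{equation}
Theorem \ref{thm:ex} follows from \eqref{comp} and the next lemma.

\begin{lem}\label{lem:conv}
A subsequence of $u^j$ converges in $C([0,T];L^1_{\rm loc})$, for all $T$, to a kinetic solution of \eqref{cp}. This solution is bounded if $u_0$ is bounded.
\end{lem}

\begin{proof}
Put $q_k^j:=\one_{u^j>k}\Q[u^j]-\Q[u^j\vee k]$. Then
\begin{equation}\label{odek}
\partial_t(u^j\vee k)+\Q[u^j\vee k]=-q_k^j,\qquad\partial_t(u^j\wedge k)+\Q[u^j\wedge k]=q_k^j .
\end{equation}
By the computation in Lemma \ref{lem:cut}, every term of $\Q$ makes a nonnegative contribution to $q_k^j$. That of the last term is at least $n^j(\cdot,\cdot,k)$, the dissipation built from $u^j$, $A^j$ and $\one_{|z|>r_j}\mu$. Integrating \eqref{odek} gives
\begin{equation}\label{mass}
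\|(u^j(t)-k)^\pm\|_1+\int_0^t\!\!\int q_k^j=\|(u_0-k)^\pm\|_1\qquad\text{for }\pm k\ge0 .
\end{equation}
In particular $\|u^j\|_\infty\le\|u_0\|_\infty$. For $\phi\in\D(\R^d)$, Taylor's formula gives
\begin{equation}\label{cons}
\int\Q[v]\phi=\int\big(-F(v)\cdot\nabla\phi+A(v)g^*[\phi]\big)+o(1)\qquad\text{as }j\to\infty,
\end{equation}
uniformly for $v$ in bounded subsets of $L^\infty$.

By \eqref{comp} and translation invariance, $u^j(t)$ has the spatial $L^1$ modulus of continuity of $u_0$. If $u_0$ is bounded, then the maps $t\mapsto\int u^j\phi$ are uniformly Lipschitz by \eqref{cons}. These two facts give compactness in $C([0,T];L^1_{\rm loc})$. By \eqref{comp}, compactness extends to all $u_0\in L^1$.

Extract a subsequence such that $u^j$ converges also almost everywhere and $q_0^j$ converges vaguely. Subtracting \eqref{odek} at two levels gives $\partial_tT_a^bu^j+\Q[T_a^bu^j]=q_b^j-q_a^j$. By \eqref{cons}, every $q_k^j$ then has a vague limit $q_k$, and \eqref{kin} holds. Property (ii) follows from Fatou's lemma, and (iii) from \eqref{mass}.
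\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Theorems \ref{thm:ex} and \ref{thm:uniq} give a unique solution. It is continuous in $L^1_{\rm loc}$, so \eqref{contr} holds for every $t$ by Fatou's lemma. Letting $b\to\infty$ in \eqref{kin} determines $q_a$. Since $\|u(s)\|_1\le\|u_0\|_1$ and $u(s)\to u_0$ in $L^1_{\rm loc}$, we have $u(s)\to u_0$ in $L^1$ as $s\downarrow0$. Finally, $u(\cdot+s)$ is a kinetic solution with datum $u(s)$. Hence $\|u(t+s)-u(t)\|_1\le\|u(s)-u_0\|_1$, and $u$ is continuous in $L^1$.
\end{proof}

\section{Nonuniqueness below the exponent $1/2$}\label{sec:non}

\subsection{A formal description}
We choose $\mu$ so that, in each of a sequence of time ranges $[t_j,t_{j+1}]$, the jump process on $\R$ behaves like a planar random walk. One coordinate counts long jumps of a fixed size and the other records the short jumps. The Green function $W$ then decreases logarithmically. Its superlevel sets split into many intervals, whose number is about the square root of their total length. At the end of the time range these intervals merge.

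We let $F$ vary only at levels that $W$ takes just after a merging. The profile $A(u)=W$ hardly feels this flux, so it is almost stationary. It carries mass to infinity at rate $1$. A steeper profile reaches the same levels earlier, when there are many intervals. The flux then fills the gaps between them, which lets the steeper profile continue to the next scale. In this way two different rates of escape become possible.

\subsection{The L\'evy measure and its Green function}
In this section and in the appendix, $c$ and $C$ are positive absolute constants. Let $\theta\in(0,1/2)$ be a small absolute constant, fixed in \eqref{sub} below. Given $\beta<1/2$, choose $\eta\in(0,1/10)$ and $\Lambda\ge4$, and then a small $\eps\in(0,1/10)$, such that
\begin{equation}\label{par}
\beta\Big(\frac{2\Lambda}{\Lambda-1}+6\eps\Big)\le1-2\eta .
\end{equation}
The parameter $L$ is taken large in terms of all these. For $j\ge0$ set
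\begin{gather*}
N_j:=\exp(L\Lambda^j),\qquad t_0:=1,\qquad t_{j+1}:=N_j^2t_j,\qquad M_{j+1}:=N_j^\eps,\\
\kappa_j:=(\Lambda/\theta)^j,\qquad\ell_j:=\kappa_jt_j,\qquad R_j:=N_j\ell_j,
\end{gather*}
and put $\kappa_{-1}:=1$, $R_{-1}:=2$. Then $\kappa_j^{-1}\log N_j=L\theta^j$. For $j\ge1$ we have $t_j\le N_{j-1}^{2\Lambda/(\Lambda-1)}\le N_{j-1}^3$, and $L\kappa_j/M_j\to0$ uniformly in $j$ as $L\to\infty$. Define
\[
\mu:=\sum_{j\ge0}\frac1{t_j}\Big(\mathcal N(0,\ell_j^2)+\tfrac12\delta_{R_j}+\tfrac12\delta_{-R_j}\Big),
\]
where $\mathcal N(0,\ell^2)$ is the centered Gaussian law of variance $\ell^2$. This measure is even and has mass at most $3$.

Let $K:=[-1,1]$ and $\rho(x):=(1-|x|)^+$. Since $\hat\rho\ge0$, the function $P_s\rho$ is maximal at $0$. Put
\[
H(s):=P_s\rho(0),\qquad\gamma(s):=\int_s^\infty H,\qquad W:=\int_0^\infty P_s\rho\,ds .
\]
The jumps $\pm R_j$ add up to $R_jS^j_s$, where $S^j$ is a simple random walk on $\Z$ with rate $1/t_j$, independent of the other jumps. We use the classical bound
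\begin{equation}\label{srw}
\sup_{i\in\Z}\mathbb P(S^j_s=i)\le C\sqrt{t_j/s}.
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem:H}
For $j\ge0$ and $t_j\le s\le t_{j+1}$,
\[
\frac c{\kappa_js}\le H(s)\le\frac C{\kappa_js}+\frac{Ce^{-s/t_j}}{\kappa_{j-1}t_j}.
\]
\end{lem}

It follows that, for $t_j\le s\le s'\le t_{j+1}$,
\begin{equation}\label{gam}
\frac{c}{\kappa_j}\log\frac{s'}s\le\gamma(s)-\gamma(s')\le\frac{C}{\kappa_j}\log\frac{s'}s+\frac C{\kappa_{j-1}} .
\end{equation}
In particular $cL\theta^j\le\gamma(t_j)\le CL\theta^j$. So $W$ is bounded and $g[W]=\rho$.

\begin{lem}\label{lem:W}
We have $(W-\omega)^+\in L^1$ for all $\omega>0$, and $\omega_0:=\min_KW\ge\gamma(0)-C$. For each $j\ge1$ there is $\omega_j\in[\gamma(M_j^4t_j),\gamma(t_j)]$ such that $\{W>\omega_j\}$ has measure at most $M_j^5t_j$ and has at most $M_j^5$ boundary points.
\end{lem}

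Put $\alpha_j:=\omega_j-\omega_{j+1}$. By \eqref{gam}, for small $\eps$ and large $L$,
\begin{equation}\label{alpha}
CL\theta^j\ge\alpha_j\ge\gamma(t_j)-\gamma(t_{j+1})-C\eps L\theta^j\ge cL\theta^j\qquad(j\ge0).
\end{equation}
The following lemma says that a profile carrying mass at a rate close to $1$ must spread over many intervals.

\begin{lem}\label{lem:grow}
There is $\delta\in(0,1)$, depending only on $\eta$, such that the following holds for small $\eps$ and large $L$. Let $j\ge0$, $\alpha\ge\alpha_j$, and let $w\in L^1(\R)$ satisfy
\[
0\le w\le\alpha,\qquad\|(g[w])^+\|_1\le1+\delta,\qquad w=\alpha\text{ on an interval of length }R_{j-1}.
\]
\begin{enumerate}[\rm(i)]
\item Then $\|w\|_1\ge c\,\delta\alpha N_jt_j$.
\item If $w$ vanishes outside a union of at most $2N_j^{1-2\eta}$ intervals, then one of them has length at least $R_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ be the interval on which $w=\alpha$. If $j=0$, let $\nu$ be the translate of $\rho$ supported in $I$. If $j\ge1$, let $\nu$ be the convolution of $\rho$ with the uniform probability on the middle half of $I$. In both cases $\|P_s\nu\|_\infty\le H(s)\le1$. For $j\ge1$, the translates of $\nu$ by $R_{j-1}\Z$ have disjoint supports, so \eqref{srw} gives $\|P_s\nu\|_\infty\le CR_{j-1}^{-1}\sqrt{t_{j-1}/s}$. Thus, for all $j\ge0$,
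\[
\int_0^{t_j}\|P_s\nu\|_\infty\,ds\le C/\kappa_{j-1}.
\]
Let $s_j:=N_j^{2-2\eta}t_j$. By \eqref{gam}, $\gamma(s_j)-\gamma(t_{j+1})\ge c\eta L\theta^j$. Together with \eqref{alpha}, this gives
\begin{align*}
\int_0^{s_j}\|P_s\nu\|_\infty\,ds&\le C/\kappa_{j-1}+\gamma(t_j)-\gamma(s_j)\\
&\le\alpha_j+(C\eps-c\eta)L\theta^j\le(1-2\delta)\alpha_j,
\end{align*}
if $\delta$ is a small multiple of $\eta$ and $\eps/\eta$ is small. Since $g$ is self-adjoint,
\[
\alpha-\int\nu\,P_{s_j}w=\int_0^{s_j}\!\!\int(P_s\nu)\,g[w]\,dx\,ds\le(1+\delta)(1-2\delta)\alpha_j\le(1-\delta)\alpha .
\]
Therefore $\int\nu\,P_{s_j}w\ge\delta\alpha$. This integral is at most $H(s_j)\|w\|_1\le C\|w\|_1/s_j$, which proves (i).

If all the intervals in (ii) are shorter than $R_j$, each progression $x+R_j\Z$ meets their union in at most $2N_j^{1-2\eta}$ points. By \eqref{srw}, $P_{s_j}w\le C\alpha N_j^{-\eta}$. This is less than $\delta\alpha$ for large $L$, a contradiction.
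\end{proof}

\subsection{The nonlinearities and the initial datum}
For $j\ge1$ let
\[
k_j:=(M_j^6t_j)^{-1},\qquad v_j:=N_{j-1}^{2\eta-1},\qquad\text{and put }k_0:=2k_1 .
\]
For large $L$ we have $k_{j+1}\le k_j/8$ for $j\ge1$, and $\sum_jv_jM_j^5\le\delta/4$.

Let $A=0$ on $(-\infty,0]$ and $A=\omega_0$ on $[k_0,\infty)$. For $j\ge1$, let $A=\omega_j$ on $[2k_{j+1},k_j]$, and let $A$ be affine on $[k_j,2k_j]$. On each interval $[k_j/2,k_j]$, $j\ge1$, let $F$ be the symmetric tent function of height $v_j$, and let $F=0$ elsewhere. By \eqref{par}, $v_j\le k_j^\beta$, so $F\in C^{0,\beta}(\R)$.

We use two sequences of Lipschitz approximations, with the same flux $F^J:=F\one_{[k_J/2,\infty)}$:
\[
\overline A^J:=(A-\omega_J)^+,\qquad
\underline A^J(\xi):=\begin{cases}2\omega_J\xi/k_J&\text{if }0\le\xi\le k_J/2,\\A(\xi)&\text{otherwise.}\end{cases}
\]
Both converge uniformly to $A$. Let $\overline\Q$ and $\underline\Q$ be the corresponding operators of Section \ref{sec:ex}, with $r=0$ and mesh size $h\le1$. Their values at $v$ depend only on $v\wedge k_0$.

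Let $\Theta(\xi):=\int_0^\xi|F'|$ and $\lambda:=3\omega_0+1$, and let $T$ be a large time, chosen later. Set $u_0:=k_0+\lambda T$ on $K$. For $|x|>1$, let $u_0(x)$ be the smallest $\xi\ge0$ with $\Theta(\xi)=(2-|x|)^+\Theta(k_1)$.

The functions $B^\pm(u_0)$ are Lipschitz with constant $\Theta(k_1)\le1/2$. So the convective part of $\underline\Q[u_0]$ is at most $1$, and it vanishes for $|x|>3$. The diffusive part is at most $3\omega_0$ on $K$, and it is nonpositive for $|x|>3$. For $1<|x|\le3$ it is at most
\[
3\omega_1-\omega_0\,\mu(K-x)\le(C\theta-c)L\le-1,
\]
provided that $\theta$ is small. Here we used $\mu\ge\mathcal N(0,1)$. Hence
\begin{equation}\label{sub}
\underline\Q[u_0]\le\lambda\one_K .
\end{equation}

\subsection{Accurate proof of nonuniqueness}
We compare the amounts of mass that leave $K$ in the two approximations.

\begin{lem}\label{lem:up}
There is $C_0$, independent of $T$, $J$ and $h$, such that the solution $v$ of \eqref{ode} for $\overline\Q$ satisfies
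\[
\int_K(u_0-v(T))\le(1+\delta/2)T+C_0 .
\]
\end{lem}

\begin{proof}
Let $U(x)$ be the smallest $\xi\ge0$ with $A(\xi)=W(x)\wedge\omega_0$. Then $U=k_0$ on $K$, and $k_j<U\le2k_j$ where $\omega_j<W\le\omega_{j-1}$. By Lemma \ref{lem:W}, $\|U\|_1\le\sum_j2/M_j<\infty$.

For $\omega>0$ we have $g[(W-\omega)^+]\le\one_{W>\omega}\,g[W]\le\rho$, and the left-hand side has integral zero. So $\rho-g[(W-\omega)^+]$ is a probability density. Since $\overline A^J(U)=(W-\omega_J)^+-(W-\omega_0)^+$, we get $\|g[\overline A^J(U)]\|_1\le2$. Moreover $B^\pm(U)=\sum_{j=1}^Jv_j\one_{W>\omega_j}$ has total variation at most $\sum_jv_jM_j^5\le\delta/4$. Hence $\|\overline\Q[U]\|_1\le2+\delta$.

Let $\tilde v$ solve the same scheme with datum $\tilde u_0:=U+\lambda T\one_K$. We have $\overline\Q[\tilde u_0]=\overline\Q[U]$. Applying \eqref{comp} to time translates gives $\|\partial_t\tilde v\|_1\le2+\delta$. As $\int\partial_t\tilde v=0$, it follows that
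\[
\int_K(\tilde u_0-\tilde v(T))\le(1+\delta/2)T .
\]
Finally, $u_0=\tilde u_0$ on $K$, and $\|v(T)-\tilde v(T)\|_1\le\|u_0-\tilde u_0\|_1\le\|U\|_1+2=:C_0$.
\end{proof}

\begin{lem}\label{lem:down}
Fix $T$. For all large $J$, the kinetic solution $u$ with nonlinearities $F^J$, $\underline A^J$ and datum $u_0$ satisfies
\[
\int_K(u_0-u(T))\ge(1+\delta)T .
\]
\end{lem}

\begin{proof}
\emph{Step 1: monotonicity in time.} By Lemma \ref{lem:conv} and Theorem \ref{thm:wp}, $u$ is the limit as $h\downarrow0$ of the solutions $v$ of \eqref{ode} for $\underline\Q$. By \eqref{sub}, $u_0-\lambda t\one_K$ is a subsolution of this scheme on $[0,T]$. Thus $v(t)\ge u_0-\lambda t\one_K$, and in particular $v\ge k_0$ on $K$. It follows that $v(\cdot+s)+\lambda s\one_K$ solves the scheme on $[0,T-s]$. Its datum is at least $u_0$, so it stays above $v$. In the limit we find that, on $[0,T]$,
\[
u\ge0,\qquad u\ge k_0\text{ on }K,\qquad u\wedge k_0\text{ is nondecreasing in }t .
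\]
Put $\mathcal M(t):=\|(u(t)-k_0)^+\|_1$. Then $\int_K(u_0-u(T))\ge\mathcal M(0)-\mathcal M(T)$. Suppose for a contradiction that $\mathcal M(0)-\mathcal M(T)<(1+\delta)T$.

\emph{Step 2: estimates at a fixed time.} The nonlinearities are Lipschitz, so we may integrate \eqref{kin} over $x\in\R$. Letting $b\to\infty$ gives, for $a\ge0$,
\[
q_a\big((t,t+s]\times\R\big)=\|(u(t)-a)^+\|_1-\|(u(t+s)-a)^+\|_1 .
\]
In particular $\mathcal M$ is nonincreasing. Hence there is a time $t\in(0,T)$ at which $-\mathcal M'(t)<1+\delta$. For $0\le a<b\le k_0$, \eqref{kin} gives
\begin{multline*}
\int_t^{t+s}\Big(\partial_xF^J(T_a^bu)+g[\underline A^J(T_a^bu)]\Big)\\
=q_b\big((t,t+s]\times\cdot\big)-\Big\{q_a\big((t,t+s]\times\cdot\big)+T_a^bu(t+s)-T_a^bu(t)\Big\}.
\end{multline*}
By Step 1, the right-hand side is a difference of two nonnegative measures with the same mass, which is at most $\mathcal M(t)-\mathcal M(t+s)$. Divide by $s$ and let $s\downarrow0$. Writing $u$ for $u(t)$ from now on, we find that
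\begin{equation}\label{slice}
\partial_xF^J(T_a^bu)+g[\underline A^J(T_a^bu)]
\end{equation}
is a measure whose positive and negative parts have mass at most $1+\delta$.

\emph{Step 3: the gaps are filled at every scale.} For $1\le j\le J$, use \eqref{slice} with $[a,b]=[k_j/2,3k_j/4]$, where $\underline A^J$ is constant. The integrable function $F(T_a^bu)/v_j$ takes values in $[0,1]$ and has total variation at most $4/v_j$. By the coarea formula, one of its superlevel sets $O_j$ is a union of at most $2/v_j=2N_{j-1}^{1-2\eta}$ intervals. Up to null sets,
\[
\{u\ge k_j\}\subset O_j\subset\{u>k_j/2\}.
\]
Next set
\[
w_j:=A\big(T_{k_{j+1}}^{2k_{j+1}}u\big)-\omega_{j+1}\quad(0\le j<J),\qquad w_J:=\underline A^J\big(T_0^{k_J/2}u\big).
\]
The flux $F^J$ vanishes on these ranges of levels. So \eqref{slice} gives $\|(g[w_j])^+\|_1\le1+\delta$ for $0\le j\le J$. With $O_0:=K$, we have
\[
\alpha_j\one_{O_j}\le w_j\le\alpha_j\one_{O_{j+1}}\qquad(0\le j<J).
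\]
Lemma \ref{lem:grow}(ii) now shows by induction that $O_j$ contains an interval of length $R_{j-1}$, for every $j\le J$.

Finally, $w_J$ takes its maximal value $\omega_J\ge\alpha_J$ on $O_J$. By Lemma \ref{lem:grow}(i),
\[
c\,\delta\,\omega_JN_Jt_J\le\|w_J\|_1\le\frac{2\omega_J}{k_J}\|u_0\|_1=2\omega_JM_J^6t_J\|u_0\|_1 .
\]
Since $N_J/M_J^6\to\infty$, this is false for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Fix $T$ with $\delta T/2>C_0$. Apply Lemma \ref{lem:conv} to each of the two sequences of schemes as $J\to\infty$. Choose $h_J$ so small that, in addition, the solution for $\underline\Q$ at time $T$ is within $1/J$ in $L^1(K)$ of the solution in Lemma \ref{lem:down}. We obtain two bounded kinetic solutions $\overline u$ and $\underline u$ of \eqref{cp} with the same $F$, $A$, $\mu$ and $u_0$. By Lemmas \ref{lem:up} and \ref{lem:down},
\[
\int_K\big(\overline u(T)-\underline u(T)\big)\ge\delta T/2-C_0>0 .
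\]
Both are continuous in time with values in $L^1_{\rm loc}$, so they are distinct.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:H} and \ref{lem:W}}\label{app}

Let $X$ be the compound Poisson process with L\'evy measure $\mu$, so that $P_sw=\mathbb E\,w(\cdot+X_s)$. We call the $j$th term in the definition of $\mu$ the $j$th block. For fixed $j$, write
\[
X=X'+R_jS^j+X''.
\]
Here $X''$ collects the blocks after the $j$th, and $X'$ collects the earlier blocks and the Gaussian jumps of the $j$th block. The three terms are independent. The total jump rate of $X''$ is at most $3/t_{j+1}$. Each jump of $X'$ is either bounded by $\ell_j$ or Gaussian with variance at most $\ell_j^2$. Since $\ell_i^2/t_i=\kappa_i^2t_i$ and $R_i^2/t_i=\kappa_i^2t_{i+1}$, the variance of $X'_s$ is at most $Cs\ell_j^2/t_j$. The exponential formula for compound Poisson variables therefore gives
\begin{equation}\label{exp}
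\max\big\{\mathbb E\,e^{\tau X'_s/\ell_j},\ \mathbb E\,e^{\tau S^j_s}\big\}\le e^{C\tau^2s/t_j}\qquad\text{for }|\tau|\le1 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:H}]
Suppose that the $j$th block has made $m\ge1$ Gaussian jumps by time $s$. Sum the Gaussian density over a progression of step $R_j$ and use \eqref{srw}. The conditional density of $X_s$ is then at most
\[
C\sqrt{t_j/s}\,\Big(\frac1{\ell_j\sqrt m}+\frac1{R_j}\Big).
\]
The variable $m$ is Poisson with mean $s/t_j$, and $R_j\ge\ell_j\sqrt{s/t_j}$. So the event $\{m\ge1\}$ contributes at most $C/(\kappa_js)$ to $H(s)$.

The event $\{m=0\}$ has probability $e^{-s/t_j}$. On it we use $\rho\le1$ if $j=0$. If $j\ge1$, we apply the preceding argument to the block $j-1$ on the time interval $[0,t_j]$. This gives the conditional bound
\[
\frac{C}{\kappa_{j-1}t_j}+e^{-N_{j-1}^2}\le\frac{C}{\kappa_{j-1}t_j},
\]
and the upper estimate follows.

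For the lower estimate, write $H(s)=\|P_{s/2}\one_{[-1/2,1/2]}\|_2^2$. With probability at least $e^{-3}$, $X''$ has not jumped by time $s/2$. By \eqref{exp}, the function $P_{s/2}\one_{[-1/2,1/2]}$ thus has mass at least $c$ on
\[
\big\{x'+iR_j:\ |x'|\le C\ell_j\sqrt{s/t_j},\ i\in\Z,\ |i|\le C\sqrt{s/t_j}\big\}.
\]
This set has measure at most $C\kappa_js$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:W}]
Since $W\le\int_0^sP_\tau\rho\,d\tau+\gamma(s)$, we have
\begin{equation}\label{vol}
\|(W-\gamma(s))^+\|_1\le s .
\end{equation}
This gives the first claim. For every $j$, the symbol $\psi$ of $g$ satisfies
\begin{equation}\label{symb}
t_j\psi(\zeta)\ge c\min\{1,\ell_j^2\zeta^2\}+1-\cos R_j\zeta,
\end{equation}
and Fourier inversion gives
\begin{equation}\label{four}
W(x)\ge\int_s^\infty P_\tau\rho(x)\,d\tau=\gamma(s)-\frac1{2\pi}\int\frac{1-\cos x\zeta}{\psi(\zeta)}\,e^{-s\psi(\zeta)}\hat\rho(\zeta)\,d\zeta .
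\end{equation}
Taking $j=0$ and $s=0$ yields $W\ge\gamma(0)-C$ on $K$.

Now fix $j\ge1$, write $M=M_j$, and set
\begin{align*}
\Sigma&:=\{x'+iR_j:\ |x'|\le M\ell_j,\ i\in\Z,\ |i|\le M\},\\
\Omega&:=\{x:\ 1/\kappa_j<W(x)-\gamma(M^4t_j)<2/\kappa_j\}.
\end{align*}
For $x\in\Sigma$, \eqref{symb} gives $1-\cos x\zeta\le CM^2t_j\psi(\zeta)$. By \eqref{four}, Lemma \ref{lem:H} and \eqref{gam},
\[
W(x)\ge\gamma(M^3t_j)-CM^2t_jH(M^3t_j)\ge\gamma(M^4t_j)+\frac{c\log M-1}{\kappa_j}.
\]
Hence $\Omega\cap\Sigma=\emptyset$ for large $L$. Also $|\Omega|\le\kappa_jM^4t_j=M^4\ell_j$ by \eqref{vol}.

We estimate $\int_\Omega|W'|$ by splitting the time integral at $Mt_j$. For $s\le Mt_j$, \eqref{exp} with $\tau=\pm M^{-1/2}$ gives
\[
\int_{\R\setminus\Sigma}|(P_s\rho)'|\le2\,\mathbb P(X_s+K\not\subset\Sigma)\le Ce^{-\sqrt M}+CMN_j^{-2}.
\]
Since $t_j\le N_{j-1}^3$ and $N_j\ge N_{j-1}^4$, the integral of this bound over $s\le Mt_j$ is at most $1$.

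For the other times, distinguish whether or not the $j$th block has made a Gaussian jump before time $s/2$. This gives
\[
\|(P_s\rho)'\|_\infty\le H(s/2)/\ell_j+e^{-s/(2t_j)} .
\]
In particular $W$ is Lipschitz. The integral of this bound over $s\ge Mt_j$ is at most $CL/\ell_j$. Altogether, $\int_\Omega|W'|\le CLM^4$.

By the coarea formula, some level $\omega_j$ with $1/\kappa_j<\omega_j-\gamma(M^4t_j)<2/\kappa_j$ is attained by $W$ at no more than $CL\kappa_jM^4\le M^5$ points. We have $\omega_j\le\gamma(t_j)$ by \eqref{gam}, and $|\{W>\omega_j\}|\le\kappa_jM^4t_j\le M^5t_j$ by \eqref{vol}.
\end{proof}

\end{document}
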